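\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\en}{\mathfrak{e}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Clusters of polygons of bumps]{Clusters of polygons of bumps for the nonlinear Schr\"odinger equation in $\mathbb{R}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct positive solutions of
\[
-\Delta u+V(|y|)u=u^p\quad\text{in }\R^N,\qquad u\in H^1(\R^N),
\]
with bumps at the vertices of an arbitrary number $\ell$ of coaxial regular $k$-gons. Here $N\ge3$, $1<p<\frac{N+2}{N-2}$, and $V(r)=1+ar^{-m}+o(r^{-m}/\ln r)$ with $a>0$ and any $m>0$. For $\ell=2$ we obtain the two-layer solutions of Duan and Musso with no restriction on the decay rate. Under a mild regularity condition on $V$ we locate the polygons for every $\ell$: their rescaled heights converge to a packing of least second moment. Without that condition we still prove existence for every $\ell$, as soon as $k$ exceeds a threshold independent of $\ell$.
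\end{abstract}

\maketitle

\section{Introduction}

We study the problem
\begin{equation}\label{eq}
\begin{cases}
-\Delta u+V(|y|)u=u^p,\quad u>0\quad\text{in }\R^N,\\[1mm]
u\in H^1(\R^N),
\end{cases}
\end{equation}
where $N\geq3$, $1<p<\frac{N+2}{N-2}$, and $V$ is bounded and measurable with $\inf V>0$. Each solution gives a standing wave $\psi=e^{\mathbf i\lambda t}u$ of
\[
-\mathbf i\,\partial_t\psi=\Delta\psi-(V-\lambda)\psi+|\psi|^{p-1}\psi ,
\]
and is a critical point of
\[
I(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+Vu^2\big)-\frac1{p+1}\int_{\R^N}|u|^{p+1}.
\]
If $V$ lies below its limit at infinity, a solution is found by constrained minimization \cite{L}. We are interested in the opposite case. Normalizing the limit to be $1$, we assume that for some $a>0$ and $m>0$
\begin{equation}\label{H1}
V(r)=1+\frac a{r^m}+o\Big(\frac1{r^m\ln r}\Big)\quad\text{as }r\to\infty. \tag{H1}
\end{equation}

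Let $U$ be the positive radial solution of $-\Delta U+U=U^p$ in $H^1(\R^N)$. For $m>1$ and a remainder $O(r^{-m-\sigma})$ in \eqref{H1}, Wei and Yan \cite{WY} found solutions close to a sum of $k$ translates of $U$, centred at the vertices of a regular polygon with radius of order $k\ln k$. Their construction was extended to non-symmetric potentials, under stronger conditions on $m$ and $\sigma$, by del Pino, Wei and Yao \cite{DWY} and by He, Liu, Wang and Wu \cite{HLWW}. Infinitely many positive solutions are also known to exist for more slowly decaying potentials, under a smallness condition \cite{CPS,AW} or under an exact or asymptotic symmetry \cite{DS,MP}.

Duan and Musso \cite{DM} introduced solutions with two parallel polygons, one on each side of the equator, in analogy with the doubling construction of Medina and Musso \cite{MM}. The vertices lie on a sphere of radius $r$ at heights $\pm rh$, where
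\begin{equation}\label{DM}
r\approx\frac m{2\pi}\,k\ln k,\qquad h\approx\frac{\pi(m+2)}{mk}.
\end{equation}
The first arXiv version of \cite{DM} states this result for $m>1$. There the reduced energy per bump is expanded up to an error $O(k^{-m-\sigma})$ with $\sigma$ small. The terms that determine $h$ have size $k^{-m-2+o(1)}$, so that expansion does not locate $h$. In the form quoted in \cite[Theorem A]{GG}, the theorem assumes
\begin{equation}\label{old}
m>\max\Big\{\frac4{p-1},\,2\Big\}.
\end{equation}
This forces $m>N-2$, and the bound tends to infinity as $p\to1$. Gao and Guo \cite{GG}, following \cite{GMPY}, proved that the two-layer solutions are non-degenerate when $m>\max\{\frac4{p-1},4\}$ and $V,V'$ have two-term expansions. For $N\ge6$ they used this to attach a second, much larger pair of polygons in other coordinates.

In this paper we replace \eqref{old} by $m>0$, and we allow any number of layers. We are not aware of an earlier construction for \eqref{eq} of a stack of three or more such polygons, for any value of $m$.

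Fix integers $\ell\ge2$ and $1\le n\le N-2$, and $s=(s_1,\dots,s_\ell)\in\{0,1\}^\ell$. For $\rho_i>0$ and $z_i\in\R^n$ put
\begin{equation}\label{conf}
\begin{gathered}
O_i=\Big\{\Big(\rho_i\cos\frac{(2q+s_i)\pi}k,\ \rho_i\sin\frac{(2q+s_i)\pi}k,\ z_i,\ \mathbf 0\Big):\ q=1,\dots,k\Big\},\\
X=O_1\cup\dots\cup O_\ell ,
\end{gathered}
\end{equation}
where $\mathbf 0\in\R^{N-2-n}$. Two polygons are aligned, as in a prism, if $s_i=s_j$. They are staggered, as in an antiprism, if $s_i\neq s_j$. For any finite set $X\subset\R^N$ we write
\[
U_x=U(\cdot-x),\qquad W_X=\sum_{x\in X}U_x,\qquad \delta_X(y)=\dist(y,X).
\]
A \emph{polygon} is the orbit $O(x)$ of a point $x$ with $(x_1,x_2)\ne0$ under the rotation by $2\pi/k$ in the $(y_1,y_2)$-plane. The letters $C,c$ denote positive constants independent of $k$. We fix
\[
\begin{gathered}
\tau=\tfrac18\min\{p-1,1\},\qquad A_0=\Big(\frac12-\frac1{p+1}\Big)\int U^{p+1},\\
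A=\frac a2\int U^2,\qquad B=\int U^pe^{y_1}.
\end{gathered}
\]
Integrals are over $\R^N$ unless indicated otherwise.

\subsection{Main results and scheme of the proof}

For large $k$ there are unique large numbers $d_k,R_k$ such that
\[
d_k=2R_k\sin\frac\pi k,\qquad B\,d_k\,U(d_k)=mAR_k^{-m};
\]
see \eqref{U0} below. They satisfy $d_k=(m+o(1))\ln k$ and $R_k=(\frac m{2\pi}+o(1))k\ln k$. We set
\[
\kappa_k=mAR_k^{-m-2}=B\,U(d_k)\,d_k\,R_k^{-2}=k^{-m-2+o(1)}.
\]

The heights $z_i$ are governed by a packing problem. Let $\mathcal C$ be the set of $\ell$-tuples $\zeta=(\zeta_1,\dots,\zeta_\ell)$ of distinct points of $\R^n$. If $n=1$ we also require $\zeta_1<\dots<\zeta_\ell$, so that $\mathcal C$ is always open and connected. Put
\[
\mu_{ij}(\zeta)=\Big(|\zeta_i-\zeta_j|^2+\frac{m^2}4|s_i-s_j|\Big)^{1/2},\qquad \mu(\zeta)=\min_{i\ne j}\mu_{ij}(\zeta),
\]
and let $\mathcal P$ be the nonempty compact set of minimizers of
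\[
|\zeta|^2=\sum_{i=1}^\ell|\zeta_i|^2\quad\text{on}\quad\{\zeta\in\mathcal C:\ \mu(\zeta)\ge m+2\}.
\]
To locate more than two layers we use the condition
\begin{equation}\label{H2}
V(r)=\widetilde V(r)+O(r^{-m-2}),\quad \widetilde V\in C^2,\quad \widetilde V''(r)=O(r^{-m-2})\quad\text{as }r\to\infty. \tag{H2}
\end{equation}
It holds, for instance, if $V=1+ar^{-m}+a_1r^{-m-\sigma}+O(r^{-m-2})$ with $\sigma>0$.

\begin{theorem}\label{T1}
Assume \eqref{H1}, and let $\ell,n,s$ be as above. Unless $(\ell,n)=(2,1)$, assume also \eqref{H2}. Then for every large $k$ problem \eqref{eq} has a solution $u_k=W_{X}+\omega_k$, where $X=X_k$ has the form \eqref{conf} and, as $k\to\infty$,
\begin{equation}\label{loc}
\rho_i=R_k+o(k),\qquad \rho_i-\rho_j\to0,\qquad \dist\Big(\frac{(z_1,\dots,z_\ell)}{\ln k},\,\mathcal P\Big)\to0 .
\end{equation}
The function $\omega_k$ is invariant under every orthogonal map that preserves $X$, and
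\begin{equation}\label{err}
\|\omega_k\|_{L^\infty}^2\le Ck^{-m(1+\tau)},\qquad \|\omega_k\|_{H^1}^2\le C\ell\,k^{1-m(1+\tau)}.
\end{equation}
If $(\ell,n)=(2,1)$, then $\rho_1=\rho_2$ and $z_1=-z_2$. If $n=1$ and $s=0$, then
\begin{equation}\label{gap}
\begin{gathered}
z_i=\Big((m+2)\Big(i-\frac{\ell+1}2\Big)+o(1)\Big)\ln k\qquad(1\le i\le\ell),\\
B\,U(z_{i+1}-z_i)=\Big(\frac{m+2}2+o(1)\Big)\,i(\ell-i)\,\kappa_k\ln k\qquad(1\le i<\ell).
\end{gathered}
\end{equation}
\end{theorem}

For $\ell=2$, $n=1$ and $s=0$ we obtain \eqref{DM} under \eqref{H1} alone. By \eqref{err}, $\omega_k\to0$ uniformly for every $m>0$, and in $H^1$ for $m\ge1$. Thus Theorem \ref{T1} contains the theorem of \cite{DM}, in the whole range $m>1$ in which it was first stated. The second formula in \eqref{gap} determines each gap up to an additive $o(1)$. For $n\geq2$ and $s=0$, the set $\mathcal P$ consists of the packings of $\ell$ balls of diameter $m+2$ with least second moment, studied in the plane in \cite{GS}. For example, it consists of regular simplices when $\ell\le n+1$.

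Our second result does not need \eqref{H2}, and it is uniform in the number of polygons.

\begin{theorem}\label{T2}
Assume \eqref{H1}. There are $k_0$ and $C$ such that, for all $k\ge k_0$ and all $\ell\ge1$, problem \eqref{eq} has a solution $W_X+\omega$ with the following properties. The set $X$ is a union of $\ell$ distinct polygons, its points are at mutual distance at least $m\ln k-C\ln\ln k$, and $\omega$ satisfies \eqref{err}. If $k\to\infty$ and $\ell=o(k^{N-1})$, then all points of $R_k^{-1}X$ are at distance $o(1)$ from the unit circle of the $(y_1,y_2)$-plane.
\end{theorem}

By a volume count, the separation of the points makes $\ell=o(k^{N-1})$ necessary for the last conclusion.

We now describe the proofs. We use the following facts about $U$; see \cite{GNN,K,NT}. It is unique and decreasing, and for some $c_0>0$
\begin{equation}\label{U0}
U(t)=(c_0+o(1))\,t^{-\frac{N-1}2}e^{-t},\qquad U'(t)/U(t)\to-1\qquad(t\to\infty).
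\end{equation}
The kernel of $L_0=-\Delta+1-pU^{p-1}$ in $H^1(\R^N)$ is spanned by $\partial_1U,\dots,\partial_NU$. By \eqref{U0},
\begin{equation}\label{U1}
\frac{U(y+\xi)}{U(\xi)}\le C(1+|y|)^{N}e^{|y|},\qquad
\frac{U(y+\xi)}{U(\xi)}-e^{-y\cdot\xi/|\xi|}\to0\quad(|\xi|\to\infty),
\end{equation}
where the limit is locally uniform in $y$.

Call a finite set $X$ \emph{$D$-admissible} if $|x|\ge D$ and $|x-\xi|\ge D$ for all distinct $x,\xi\in X$. Fix $Z(y)=\chi(y)\,y$, where $\chi\ge0$ is smooth, radial, supported in the unit ball, and normalized so that
\begin{equation}\label{Z}
\int(\lambda\cdot Z)\,\nabla U=-\lambda\qquad\text{for all }\lambda\in\R^N.
\end{equation}
Put $Z_x=Z(\cdot-x)$. For large $D$ we find a function $u=u_X$ close to $W_X$ and vectors $\lambda_x=\lambda_x(X)$ such that
\begin{equation}\label{proj}
-\Delta u+Vu=u_+^p+\sum_{x\in X}\lambda_x\cdot Z_x,\qquad \int uZ_x=0\quad(x\in X).
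\end{equation}
The constraints are a linear form of the local barycentre conditions of \cite{CPS}. Critical points of
\[
F(X)=I(u_X)
\]
give solutions of \eqref{eq}. We set $u_\emptyset=0$ and $F(\emptyset)=0$.

The difficulty in Theorem \ref{T1} is that the attraction between layers is about $k^{-2}$ times the attraction inside a layer. If $m$ or $p-1$ is small, it is far below the error in the expansion of $F$ around $W_X$. We therefore compare $u_X$ with $\sum_i u_{O_i}$, so that this error cancels exactly. The force on a single polygon is then computed from Pohozaev identities on a sector. The identity associated with rotations involves no derivative of $V$. For earlier uses of local Pohozaev identities in reductions, see \cite{PWY,GMPY,GG}. Clusters of bumps obtained by maximizing a reduced energy, and their relation to packing problems, go back to \cite{GW,KW}.

For Theorem \ref{T2} we adapt the induction on the number of bumps of Cerami, Passaseo and Solimini \cite{CPS}, in the form given by Ao and Wei \cite{AW}. We add one polygon at a time, and the largeness of $k$ replaces their smallness condition on the potential.

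Below, $\theta$ is an arbitrary number in $(0,1)$. An estimate containing $\theta$ holds once $D$ (or $k$) is large in terms of $\theta$, with constants that may depend on $\theta$. Powers of $1+\delta_X$ in front of $e^{-\theta\delta_X}$ can therefore be absorbed. We use this together with
\begin{equation}\label{peetre}
(1+|y|)^{-1}\le R^{-1}(1+\delta_X(y))\qquad\text{if }|x|\ge R\text{ for all }x\in X .
\end{equation}

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{S2} contains the reduction and the proofs of the theorems, given two expansions of $F$. Section \ref{S3} collects basic estimates and the analysis of a single polygon. The two expansions are proved in Section \ref{S4}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S2}

We begin by stating the two expansions. The first gives the energy of an added polygon.

\begin{proposition}\label{Pen}
Let $Y$ be a $D$-admissible union of polygons. Let $x\in Y$, $X=Y\setminus O(x)$, $g=\dist(x,Y\setminus\{x\})$, and
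\[
Q=\frac12\sum_{\xi\in O(x)\setminus\{x\}}\int U_\xi^pU_x+\int u_X^pU_x .
\]
Then, as $D\to\infty$, uniformly in $k$, $Y$ and $x$,
\[
\gamma(x,X):=\frac{F(Y)-F(X)}k-A_0=\frac A{|x|^m}-(1+o(1))\,Q+o\Big(\frac1{|x|^m\ln|x|}\Big).
\]
Moreover $cU(g)\le Q\le Ce^{-\theta g}$ and $\int u_X^pU_x\le Ce^{-\theta\delta_X(x)}$.
\end{proposition}

The second concerns the configurations \eqref{conf}. We take $z_i$ and $r_i=(\rho_i^2+|z_i|^2)^{1/2}$ as independent variables, and write
\[
\Phi(r,z)=\frac{F(X)}k,\qquad \zeta=\frac z{\ln k},\qquad g_{ij}=\dist(O_i,O_j),\qquad g_*=\min_{i\ne j}g_{ij}.
\]

\begin{proposition}\label{Pfor}
Consider any sequence of configurations \eqref{conf} with $k\to\infty$ and
\[
r_1=R_k+o(k),\qquad |r_i-r_j|\le1,\qquad |\zeta|\le C,\qquad \mu(\zeta)\ge m+1 .
\]
Then
\begin{equation}\label{Fz}
\nabla_{z_i}\Phi=-\kappa_kz_i+B\sum_{j\ne i}(1+|s_i-s_j|)\,U(g_{ij})\frac{z_i-z_j}{g_{ij}}+o\big(U(g_*)+\kappa_k\ln k\big).
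\end{equation}
If \eqref{H2} holds, then also
\begin{equation}\label{Fr}
\frac{\rho_i}{r_i}\partial_{r_i}\Phi-\frac{\rho_j}{r_j}\partial_{r_j}\Phi=-\kappa_kd_k(r_i-r_j)+o\big(U(g_*)+\kappa_k\ln k\big).
\end{equation}
\end{proposition}

Both proofs are given in Section \ref{S4}. We turn to the linear theory. It is essential that the constants do not depend on the number of points and that growing weights are allowed.

\begin{lemma}\label{Llin}
Given $\theta$, there are $\varepsilon,C>0$ such that the following holds for all large $D$. Let $X$ be $D$-admissible, let $\|b-pW_X^{p-1}\|_\infty\le\varepsilon$, and let $w>0$ be such that $\ln w$ is $\theta$-Lipschitz. If $\phi$ is bounded and
\begin{equation}\label{lin}
-\Delta\phi+(V-b)\phi=h+\sum_{x\in X}\lambda_x\cdot Z_x,\qquad\int\phi Z_x=\beta_x\quad(x\in X),
\end{equation}
then
\[
\sup\frac{|\phi|+|\nabla\phi|}w+\max_{x\in X}\frac{|\lambda_x|}{w(x)}\le C\Big(\sup\frac{|h|}w+\max_{x\in X}\frac{|\beta_x|}{w(x)}\Big).
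\]
\end{lemma}

\begin{proof}
We first record a Liouville property. Let $V_\infty$ be $1$ or a translate of $V$, and suppose that $-\Delta\phi+V_\infty\phi=0$ and $|\phi|\le Ce^{\theta|y|}$. Then $\phi=0$. Indeed, let $h_\nu$ be a positive entire radial solution of $\Delta h_\nu=\nu^2h_\nu$. Take $\theta<\nu<1$ and a ball outside which $V_\infty\ge\nu^2$, and let $M$ be the maximum of $|\phi|$ on this ball. The maximum principle gives $|\phi|\le M+th_\nu$ for every $t>0$, so $\phi$ is bounded. With $\nu^2=\inf V_\infty$ it then gives $|\phi|\le th_\nu$ for every $t>0$.

By interior estimates it suffices to bound $\phi$ and the $\lambda_x$. Replacing $w$ by $\max\{w,t\}$ and letting $t\to0$ at the end, we may assume that $\phi/w$ is bounded. If the lemma fails, there is a sequence with $D\to\infty$, $\varepsilon\to0$ and
\[
\sup\frac{|\phi|}w+\max\frac{|\lambda_x|}{w(x)}=1,\qquad \sup\frac{|h|}w+\max\frac{|\beta_x|}{w(x)}\to0 .
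\]
Take any sequence of points $x\in X$. Along a subsequence, $\phi(x+\cdot)/w(x)\to\phi_\infty$ in $C^1_{loc}$ and $\lambda_x/w(x)\to\lambda$, where
\[
L_0\phi_\infty=\lambda\cdot Z,\qquad\int\phi_\infty Z=0,\qquad|\phi_\infty|\le e^{\theta|y|}.
\]
Since $\theta<1$ we may test with $\nabla U$, and \eqref{Z} gives $\lambda=0$. By the Liouville property $\phi_\infty=G*(pU^{p-1}\phi_\infty)$, where $G$ is the fundamental solution of $-\Delta+1$. Convolution with $G$ preserves bounds of the form $Ce^{\alpha|y|}$ with $|\alpha|<1$, so finitely many iterations show that $\phi_\infty$ decays exponentially. Non-degeneracy and \eqref{Z} now give $\phi_\infty=0$.

Hence $\max|\lambda_x|/w(x)\to0$, and there are points $\bar y$ with $|\phi(\bar y)|\ge w(\bar y)/2$. By the previous paragraph $\delta_X(\bar y)\to\infty$. A subsequence of $\phi(\bar y+\cdot)/w(\bar y)$ then converges to a nonzero function that contradicts the Liouville property.
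\end{proof}

We often apply the lemma to the difference of two positive functions $u,v$ that are uniformly close to $W_X$. We then write $u^p-v^p=b(u-v)$ with $b=p\int_0^1(v+t(u-v))^{p-1}dt$, which satisfies the hypothesis.

\begin{proposition}\label{Pred}
There is $\varepsilon_0>0$ such that, for large $D$ and every $D$-admissible $X$, problem \eqref{proj} has a unique solution $(u_X,(\lambda_x))$ with $u_X\in C_0(\R^N)$ and $\|u_X-W_X\|_\infty\le\varepsilon_0$. The function $u_X$ is positive, and $X\mapsto u_X$ is $C^1$ with values in $H^1\cap C^1_b$ and commutes with orthogonal maps. With $\eta=\max_{x\in X}|x|^{-m}+e^{-(\frac12+\tau)D}$,
\begin{gather}
|u_X-W_X|+|\nabla(u_X-W_X)|\le C\eta\,e^{-\tau\delta_X},\qquad|\lambda_x|\le C\eta,\label{small}\\
u_X+|\nabla u_X|\le Ce^{-\theta\delta_X}.\label{decay}
\end{gather}
\end{proposition}

\begin{proof}
Let $b\in C_0(\R^N)$ be as in Lemma \ref{Llin}. After applying $(-\Delta+V)^{-1}$, problem \eqref{lin} is a compact perturbation of the identity on $C_0(\R^N)\times(\R^N)^X$. It is injective by the lemma, hence invertible.

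Write $W=W_X$ and $u=W+\phi$. Then \eqref{proj} becomes \eqref{lin} with $b=pW^{p-1}$, $\beta_x=-\int(W-U_x)Z_x$ and
\[
h=E+\big[(W+\phi)_+^p-W^p-pW^{p-1}\phi\big],\qquad E=(1-V)W+W^p-\sum_xU_x^p .
\]
By \eqref{peetre} and the elementary Lemmas \ref{Lel} and \ref{Lnl} below, $|E|\le C\eta e^{-\tau\delta_X}$ and $|\beta_x|\le C\eta$. On the ball $\|\phi\|_\infty\le\varepsilon_0$ the bracket has Lipschitz constant $O(\varepsilon_0^{8\tau})$. The contraction principle and Lemma \ref{Llin} with $w=1$ give existence, uniqueness and $\|\phi\|_\infty\le C\eta$. Uniqueness gives the symmetry.

We have $u>0$ on $\{\delta_X\le1\}$ and $-\Delta u+Vu\ge0$ elsewhere, so $u>0$ by the maximum principle. Now regard $\phi$ as a difference, with $h=E$. The weight $e^{-\tau\delta_X}$ gives \eqref{small}. Since also $|E|\le Ce^{-\theta\delta_X}$, the weight $e^{-\theta\delta_X}$ gives \eqref{decay}.

By the implicit function theorem the solution is $C^1$ in $X$, with $u_X$ taking values in $C_0$, and hence in $C_b^1$ by the equation. Its derivative with respect to a point $x$ solves \eqref{lin} with data supported near $x$. So this derivative and its gradient are $O(e^{-\theta|y-x|})$, which gives $C^1$ dependence in $H^1$.
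\end{proof}

\begin{proposition}\label{Pcrit}
For $x\in X$ we have
\begin{equation}\label{grad}
\nabla_xF(X)=-\int(\lambda_x\cdot Z_x)\nabla u_X=\lambda_x+O(\eta|\lambda_x|).
\end{equation}
In particular, if $D$ is large and $\nabla_xF(X)=0$ for all $x\in X$, then $u_X$ solves \eqref{eq}.
\end{proposition}

\begin{proof}
Let $\dot u$ be the derivative of $u_X$ when $x$ moves with velocity $e$. Differentiating the constraints gives $\int\dot uZ_\xi=0$ for $\xi\ne x$ and $\int\dot uZ_x=-\int(e\cdot\nabla u_X)Z_x$. Since $I'(u_X)\dot u=\sum_\xi\lambda_\xi\cdot\int\dot uZ_\xi$, the first equality follows. The second follows from \eqref{Z} and \eqref{small}.
\end{proof}

In both theorems the set $X$ will be $(m-o(1))\ln k$-admissible, with $|x|\ge k$ on $X$. Then \eqref{err} follows from \eqref{small}, because $\int e^{-2\tau\delta_X}\le Ck\ell$. So it remains to find suitable critical points of $F$.

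\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\zeta^*\in\mathcal P$ and consider the compact set
\[
\begin{aligned}
\mathbb S_k=\big\{(r,z):\ &|r_1-R_k|\le R_k/d_k,\quad |r_i-r_j|\le1\text{ for all }i,j,\\
&\zeta\in\mathcal C,\quad \mu(\zeta)\ge m+1,\quad|\zeta|\le|\zeta^*|+1\big\}.
\end{aligned}
\]
If $(\ell,n)=(2,1)$, we also impose $r_1=r_2$ and $z_1=-z_2$; note that $\zeta_1^*=-\zeta_2^*$ in this case.

If $x\in O_i$ and $\xi\in O_j$ have polar angles differing by $\alpha$, then
\begin{equation}\label{dist}
|x-\xi|^2=|z_i-z_j|^2+(\rho_i-\rho_j)^2+4\rho_i\rho_j\sin^2(\alpha/2).
\end{equation}
For $r$ as in $\mathbb S_k$ and bounded $\zeta$ we have $\rho_i=r_i+o(1)$, and therefore
\begin{equation}\label{gij}
g_{ij}=(\mu_{ij}(\zeta)+o(1))\ln k .
\end{equation}
Let $(r^k,z^k)$ maximize $\Phi$ on $\mathbb S_k$. We show that for large $k$ it is an interior point and that \eqref{loc} holds. It suffices to do so along a subsequence of any given sequence of values of $k$. We may therefore assume that $\zeta^k=z^k/\ln k\to\zeta^\infty\in\mathcal C$.

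\smallskip
\emph{Step 1: the common radius.} On $\mathbb S_k$ put $t=d_k(r_1/R_k-1)\in[-1,1]$. Every polygon has side $d_k+t+o(1)$, and
\[
Ar_i^{-m}=AR_k^{-m}-(t+o(1))BU(d_k).
\]
We add the polygons one at a time and use Proposition \ref{Pen}. By \eqref{U1} and dominated convergence, $\int U_\xi^pU_x=(B+o(1))U(x-\xi)$. By Lemma \ref{Lel} only the two neighbours of $x$ contribute at leading order, so the first term of $Q$ is $(e^{-t}+o(1))BU(d_k)$. The second is at most $k^{-\theta(m+1)+o(1)}=o(U(d_k))$. Hence, uniformly on $\mathbb S_k$,
\[
\Phi=\ell\big(A_0+AR_k^{-m}\big)-\ell BU(d_k)\big(t+e^{-t}+o(1)\big).
\]
At the maximum $t\to0$, that is, $r_1^k=R_k+o(k)$.

\smallskip
\emph{Step 2: the heights.} Keep $r=r^k$ fixed and put
\[
\Psi(\zeta)=\frac{\Phi(r^k,\zeta\ln k)}{\kappa_k\ln^2k}+\frac{|\zeta|^2}2,\qquad
\Theta(\zeta)=\frac{U(g_*)}{\kappa_k\ln k}=k^{m+2-\mu(\zeta)+o(1)}.
\]
The condition $\mu\ge m+1$ implies $|\zeta_i-\zeta_j|\ge1$. Multiply \eqref{Fz} by $\zeta_i$, sum over $i$, and group the terms $(i,j)$ and $(j,i)$. Each pair gives a positive multiple of $U(g_{ij})|\zeta_i-\zeta_j|^2$. So, uniformly on bounded subsets of $\{\mu\ge m+1\}$,
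\begin{equation}\label{dil}
\zeta\cdot\nabla\Psi\ge c\,\Theta-o(1),\qquad|\nabla\Psi|\le C\,\Theta+o(1).
\end{equation}

Choose a smooth path in $\mathcal C$ from $\zeta^\infty$ to $\zeta^*$. Choose $K\ge2$ so large that $\mu\ge m+4$ on the dilation of this path by $K$. Let $\sigma>1$ be close to $1$. Go from $\zeta^k$ radially to $K\zeta^k$, then along a segment to $K\zeta^\infty$, then along the dilated path to $K\zeta^*$, and finally radially to $\sigma\zeta^*$. By \eqref{dil}, $\Psi$ decreases by at most $o(1)$ on the first piece. On the other pieces $\mu-m-2$ has a positive lower bound, so $\Psi$ changes by $o(1)$. Thus $\Psi(\sigma\zeta^*)\ge\Psi(\zeta^k)-o(1)$.

Since $(r^k,\sigma\zeta^*\ln k)\in\mathbb S_k$, maximality gives $|\zeta^k|^2\le\sigma^2|\zeta^*|^2+o(1)$. Hence $|\zeta^\infty|\le|\zeta^*|$. Small outward dilations of $\zeta^k$ are therefore allowed in $\mathbb S_k$, and so $\zeta^k\cdot\nabla\Psi(\zeta^k)\le|\zeta^k|^2$. By \eqref{dil},
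\begin{equation}\label{Th}
\Theta(\zeta^k)\le C.
\end{equation}
It follows that $\mu(\zeta^\infty)\ge m+2$. Thus $\zeta^\infty\in\mathcal P$, and the inequalities imposed on $\zeta$ are strict at $\zeta^k$.

\smallskip
\emph{Step 3: the differences of the radii.} This step is not needed if $(\ell,n)=(2,1)$. Let $r_i^k$ be the largest radius and $r_j^k$ the smallest, and suppose that they differ. We may slightly decrease $r_i$, or slightly increase $r_j$, within $\mathbb S_k$. Hence $\partial_{r_i}\Phi\ge0\ge\partial_{r_j}\Phi$. By \eqref{Fr} and \eqref{Th}, $r_i^k-r_j^k=o(1)$.

\smallskip
\emph{Step 4: conclusion.} We have proved \eqref{loc}, and that the maximum is interior. Thus $\nabla\Phi=0$ there. For $(\ell,n)=(2,1)$ this uses the identity $\Phi(r_1,r_2,z_1,z_2)=\Phi(r_2,r_1,-z_2,-z_1)$, which holds because the two configurations differ by an orthogonal map.

Let $x\in X$. The set $X$ is invariant under reflection in the hyperplane containing $x$ and $\{y_1=y_2=0\}$, and under $y_\alpha\mapsto-y_\alpha$ for $\alpha>n+2$. So the components of $\nabla_xF$ that are not determined by $\nabla\Phi$ vanish too. By Proposition \ref{Pcrit}, $u_X$ solves \eqref{eq}.

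Finally let $n=1$ and $s=0$. The identity
\[
\ell|\zeta|^2=\Big|\sum_i\zeta_i\Big|^2+\sum_{i<j}|\zeta_i-\zeta_j|^2
\]
shows that $\mathcal P$ is the single point $\zeta_i^*=(m+2)(i-\frac{\ell+1}2)$. Add the equations $\partial_{z_j}\Phi=0$ for $j>i$, using \eqref{Fz}. The interactions among these polygons cancel, and those between non-adjacent polygons are $o(\kappa_k)$. By \eqref{Th},
\[
BU(g_{i,i+1})=\Big(\sum_{j>i}\zeta_j^*+o(1)\Big)\kappa_k\ln k .
\]
Here $\sum_{j>i}\zeta^*_j=\frac{m+2}2\,i(\ell-i)$, and $g_{i,i+1}=z_{i+1}-z_i+o(1)$ by \eqref{dist}. This proves \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $D$ so large that Proposition \ref{Pcrit} applies and Proposition \ref{Pen} gives
\begin{equation}\label{gam}
\tfrac12A|x|^{-m}-Ce^{-g/2}\le\gamma(x,X)\le2A|x|^{-m}-cU(g).
\end{equation}
Let $M_\ell$ be the supremum of $F(Y)/k-\ell A_0$ over all $D$-admissible unions $Y$ of $\ell$ distinct polygons, with $M_0=0$. We show by induction that $M_\ell$ is attained and that $M_\ell>M_{\ell-1}$.

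Let $X$ attain $M_{\ell-1}$, and add the polygon $O(te_1)$ with $t\to\infty$. Then $g$ grows linearly in $t$, so $\gamma>0$ for large $t$ by \eqref{gam}. Hence $M_\ell>M_{\ell-1}$. Next, for any competitor $Y$ and any $x\in Y$,
\begin{equation}\label{rem}
F(Y)/k-\ell A_0\le M_{\ell-1}+2A|x|^{-m}-cU(g).
\end{equation}
So $M_\ell$ is finite and maximizing sequences are bounded. Admissibility is a closed condition, and therefore $M_\ell$ is attained.

Let $Y$ be a maximizer and $x\in Y$. The side of $O(x)$ is at least $D$, so $|x|\ge kD/2\pi$. By \eqref{rem}, $U(g)\le Ck^{-m}$. Thus $g\ge m\ln k-C\ln\ln k$, with $C$ independent of $\ell$. For $k\ge k_0$, with $k_0$ independent of $\ell$, none of the admissibility constraints is active. The derivative of $F$ with respect to the generator $x$ of a polygon is $k\nabla_xF$, by symmetry. Hence $\nabla_xF(Y)=0$ for all $x\in Y$, and $u_Y$ solves \eqref{eq}.

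Now let $k\to\infty$ and $\ell=o(k^{N-1})$, and fix $\varepsilon\in(0,1)$. The map
\[
y\mapsto(|(y_1,y_2)|,y_3,\dots,y_N)
\]
is $1$-Lipschitz and sends $Y$ to at most $\ell$ points of $\R^{N-1}$. The balls of radius $2m\ln k$ around these points have total volume $o(R_k^{N-1})$. So there is a point $\bar x=(t,0,\bar z)$ with
\[
(1+\varepsilon)R_k\le t\le(1+2\varepsilon)R_k,\qquad|\bar z|\le\varepsilon R_k,\qquad\delta_Y(\bar x)\ge2m\ln k .
\]
The side of $O(\bar x)$ is at least $(1+\varepsilon)d_k$. Let $x\in Y$ and $X=Y\setminus O(x)$. By maximality $\gamma(\bar x,X)\le\gamma(x,X)$. All distances now tend to infinity, so Proposition \ref{Pen}, with $\theta(1+\varepsilon)>1$, gives
\[
(A-o(1))|\bar x|^{-m}\le(A+o(1))|x|^{-m}.
\]
Thus $|x|\le(1+3\varepsilon+o(1))R_k$. On the other hand, the lower bound on the side of $O(x)$ gives $|(x_1,x_2)|\ge(1-o(1))R_k$. Since $\varepsilon$ is arbitrary, the last assertion follows.
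\end{proof}

\begin{remark}
Condition \eqref{H2} enters only through \eqref{Fr}, in Step 3. The force that keeps the radii together has size $\kappa_k\ln k$, whereas \eqref{H1} allows oscillations of $V$ that are much larger. For two layers, symmetry makes the radii equal. We do not know whether \eqref{H2} can be dropped from Theorem \ref{T1} when $\ell\ge3$.
\end{remark}

\section{Basic estimates and lemmas}\label{S3}

The first two lemmas use nothing from Section \ref{S2}. Recall that $G$ is the fundamental solution of $-\Delta+1$, and put $\mathcal G=G+|\nabla G|$.

\begin{lemma}\label{Lel}
Let the points of $X$ be at mutual distance at least $1$, and let $\delta=\delta_X$ and $W_X^\sharp=\sum_{x\in X}(1+|y-x|)U_x$. Then $W_X\le W_X^\sharp\le C(1+\delta)^{N+1}e^{-\delta}$, and
\[
\mathcal G*e^{-\theta\delta}\le Ce^{-\theta\delta},\qquad\mathcal G*e^{-(1+\tau)\delta}\le CW_X,\qquad\mathcal G*W_X\le CW_X^\sharp .
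\]
Moreover $B=2(2\pi)^{\frac{N-1}2}c_0$.
\end{lemma}

\begin{proof}
A ball of radius $t$ contains at most $C(1+t)^N$ points of $X$, which gives the bound on $W_X^\sharp$. The function $\mathcal G$ is integrable, and $G$, $\mathcal G$ and $U$ are comparable on $\{|y|\ge1\}$. The first convolution bound follows because $\delta$ is $1$-Lipschitz. The second follows from \eqref{U1} and $e^{-(1+\tau)\delta}\le\sum_xe^{-(1+\tau)|y-x|}$. For the third, note that
\begin{equation}\label{yU}
(-\Delta+1)(y\cdot\nabla U)=-2U+2U^p+pU^{p-1}y\cdot\nabla U=-2U+O(e^{-(1+\tau)|y|}).
\end{equation}
Hence $G*U\le C(1+|y|)U$, and $\mathcal G*U\le CU+CG*U$. The formula for $B$ follows by dominated convergence from $U=G*U^p$ and
\[
G(y)=(\tfrac12+o(1))(2\pi|y|)^{-\frac{N-1}2}e^{-|y|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lnl}
Let $O$ and $X$ be disjoint finite sets, with $X$ possibly empty. Suppose that each point of $O$ is at distance at least $g\ge1$ from the other points of $O\cup X$. Let $(f_\alpha)$ be the family consisting of the $U_x$, $x\in O$, and of one function $f_0$ with $0\le f_0\le Ce^{-(1-\tau)\delta_X}$. Put $f=\sum f_\alpha$. Then
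\begin{gather*}
\Big|f^p-\sum f_\alpha^p\Big|+\sum_{\alpha\ne\beta}f_\alpha f_\beta\le Ce^{-(\frac12+\tau)g-\tau\delta_O},\\
\Big|f^{p+1}-\sum f_\alpha^{p+1}-(p+1)\sum_{\alpha\ne\beta}f_\alpha^pf_\beta\Big|\le Ce^{-(1+\tau)g-\tau\delta_O}.
\end{gather*}
\end{lemma}

\begin{proof}
Fix $y$. Let $t_1\le t_2$ be the two smallest of the numbers $\delta_X(y)$ and $|y-x|$, $x\in O$. Then $S=t_1+t_2\ge\max\{g,\delta_O(y)\}$. Let $b$ be the sum of the $f_\alpha(y)$ other than the one corresponding to $t_1$. By Lemma \ref{Lel}, $f\le Ce^{-(1-\tau)t_1}$ and $b\le Ce^{-(1-\tau)t_2}$. Put $q=\min\{p,2\}=1+8\tau$. The first expression is at most
\[
Cf^{q-1}b\le Ce^{-(1-\tau)qS/2}\le Ce^{-(\frac12+2\tau)S}.
\]
By Taylor's formula the second is at most
\[
C(f^{p-1}b^2+fb^p)\le Cfb^q\le Ce^{-(1-\tau)(1+q)S/2}\le Ce^{-(1+2\tau)S}.\qedhere
\]
\end{proof}

In the rest of this section $k\to\infty$, and $O=O(x)$ is a single polygon with
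\begin{equation}\label{one}
x=(\rho,0,z),\qquad z\in\R^{N-2},\qquad\rho=R_k+o(k),\qquad|z|\le C\ln k .
\end{equation}
Its side is $d=2\rho\sin(\pi/k)=d_k+o(1)$. We write $u,W,W^\sharp,\delta$ for $u_O,W_O,W_O^\sharp,\delta_O$.

\begin{lemma}\label{Lpt}
We have $|u-W|+|\nabla(u-W)|\le o(1)\,W+Ck^{-m}e^{-\theta\delta}$ in $\R^N$.
\end{lemma}

\begin{proof}
We have
\[
(-\Delta+1)(u-W)=\Big[u^p-\sum_{\xi\in O}U_\xi^p+\sum_{\xi\in O}\lambda_\xi\cdot Z_\xi\Big]+(1-V)u .
\]
By Proposition \ref{Pred} the bracket is both uniformly $o(1)$ and $O(e^{-(1+2\tau)\delta})$. Hence it is $o(1)e^{-(1+\tau)\delta}$. The last term is $O(k^{-m}e^{-\theta\delta})$. Now apply Lemma \ref{Lel}.
\end{proof}

Let $\Sigma$ be the sector in which the polar angle of $(y_1,y_2)$ lies in $(-\pi/k,\pi/k)$, so that $\delta=|y-x|$ on $\Sigma$. Let $H$ be its wall at angle $\pi/k$, and let $y^0\in H$ be the midpoint of the side of $O$ that crosses $H$. Put
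\[
\en(u)=\frac12|\nabla u|^2+\frac12Vu^2-\frac{u^{p+1}}{p+1},\qquad T(\rho,z)=\int_H\en(u).
\]
Since $V$ is radial, it is defined almost everywhere on $H$.

\begin{lemma}\label{Lwall}
We have $T=(B+o(1))U(d)$ and $\int_H|y-y^0|\,|\en(u)|=o(d\,U(d))$.
\end{lemma}

\begin{proof}
On $H$ we have $\delta^2=d^2/4+|y-y^0|^2$. Let $H_0=\{y\in H:|y-y^0|\le d^{2/3}\}$. On $H\setminus H_0$ we have $2\delta\ge d+d^{1/3}$. Since $U(d)=k^{-m+o(1)}$, Lemma \ref{Lel} gives
\begin{equation}\label{tail}
\int_{H\setminus H_0}(1+\delta)\big(W^\sharp+k^{-m}e^{-\theta\delta}\big)^2\le Cd^Ce^{-d-d^{1/3}}+Ck^{-2m}=o(U(d)).
\end{equation}
By Lemma \ref{Lpt}, it remains to consider $H_0$. There two vertices are at distance $\delta=(\frac12+o(1))d$, in almost opposite directions. All other vertices are at distance at least $(\frac32-o(1))d$. Also $k^{-m}=o(U(\delta))$. So Lemma \ref{Lpt} gives
\begin{equation}\label{onH}
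u=(2+o(1))U(\delta),\qquad\nabla u=o(U(\delta))\qquad\text{on }H_0 .
\end{equation}
Thus $\en(u)=(2+o(1))U(\delta)^2$ on $H_0$. There we also have $2\delta=d+2|y-y^0|^2/d+o(1)$, and hence
\begin{equation}\label{gauss}
\int_{H_0}2U(\delta)^2=(2+o(1))\,c_0^2\Big(\frac d2\Big)^{1-N}e^{-d}\Big(\frac{\pi d}2\Big)^{\frac{N-1}2}=(B+o(1))U(d),
\end{equation}
by the formula for $B$ in Lemma \ref{Lel}. Both claims follow.
\end{proof}

Next we differentiate with respect to $\rho$ and $z$. We index $z$ as $(z_3,\dots,z_N)$ and use the operators
\[
\Lambda=\rho\,\partial_\rho+\big(y-(0,0,z)\big)\cdot\nabla_y,\qquad\Lambda_\alpha=\partial_{z_\alpha}+\partial_{y_\alpha}\quad(3\le\alpha\le N).
\]
The sets $\Sigma$ and $H$ are invariant under dilations about $(0,0,z)$ and under translations in $y_\alpha$. So for $\Omega\in\{\R^N,\Sigma,H\}$ and $f$ decaying exponentially with its derivatives,
\begin{equation}\label{under}
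\rho\,\partial_\rho\int_\Omega f=\int_\Omega(\Lambda f+f\dim\Omega),\qquad\partial_{z_\alpha}\int_\Omega f=\int_\Omega\Lambda_\alpha f .
\end{equation}

\begin{lemma}\label{Lder}
Assume in addition that $V\in C^2(\R^N)$ is constant near $0$ and that $|\nabla^jV|\le C(1+|y|)^{-m-j}$ for $j=1,2$. Then
\begin{gather*}
|\Lambda u|\le Ce^{-\theta\delta},\qquad|\Lambda_\alpha u|+|\nabla\Lambda_\alpha u|\le C\rho^{-m-1}e^{-\theta\delta},\\
\rho\,\partial_\rho T=-(B+o(1))\,d\,U(d),\qquad|\nabla_zT|\le C\rho^{-m-1}k^{-m/2}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $\Lambda_\alpha Z_\xi=0$ for $\xi\in O$. So $\Lambda_\alpha u$ solves \eqref{lin} with $b=pu^{p-1}$, $h=-u\,\partial_\alpha V$ and $\beta_\xi=0$. Lemma \ref{Llin} and \eqref{peetre} give the bound on $\Lambda_\alpha u$. Hence $\Lambda_\alpha\en(u)=O(\rho^{-m-1}e^{-2\theta\delta})$. Since $2\delta\ge d$ on $H$, \eqref{under} gives the bound on $\nabla_zT$.

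Next, $\Lambda\Delta=\Delta\Lambda-2\Delta$ and $\Lambda Z_\xi=((y-\xi)\cdot\nabla)Z_\xi$. So the bounded function $\Lambda u$ solves \eqref{lin} with $b=pu^{p-1}$, multipliers $\rho\,\partial_\rho\lambda_\xi$, and
\begin{gather*}
h=2(u^p-Vu)-u\,\Lambda V+\sum_\xi\lambda_\xi\cdot(2Z_\xi+\Lambda Z_\xi),\\
\beta_\xi=-\int u\,(NZ_\xi+\Lambda Z_\xi).
\end{gather*}
Here $u\,\Lambda V=O(k^{-m}e^{-\theta\delta})$, by \eqref{peetre} and $|y-(0,0,z)|\le\rho+\delta$. Lemma \ref{Llin} gives $|\Lambda u|\le Ce^{-\theta\delta}$ and $|\rho\,\partial_\rho\lambda_\xi|\le C$. Inserting these bounds in the equation, we find
\[
(-\Delta+1)\Lambda u=-2u+O(e^{-(1+\tau)\delta})+O(k^{-m}e^{-\theta\delta}).
\]
By \eqref{yU}, $\Lambda W=\sum_\xi(y-\xi)\cdot\nabla U_\xi$ satisfies $(-\Delta+1)\Lambda W=-2W+O(\sum_\xi e^{-(1+\tau)|y-\xi|})$. We subtract the two equations and use Lemmas \ref{Lpt} and \ref{Lel} to get
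\[
|\Lambda u-\Lambda W|+|\nabla(\Lambda u-\Lambda W)|\le CW+o(1)W^\sharp+Ck^{-m}e^{-\theta\delta}.
\]
Also $|\Lambda W|+|\nabla\Lambda W|\le CW^\sharp$. On $H_0$ it follows that
\[
\Lambda u=-(1+o(1))\,d\,U(\delta),\qquad\nabla\Lambda u=O(d\,U(\delta)).
\]
Now
\[
\Lambda\en(u)=\nabla u\cdot\nabla\Lambda u-|\nabla u|^2+(Vu-u^p)\Lambda u+\tfrac12u^2\Lambda V .
\]
By \eqref{onH} this equals $-(2+o(1))\,d\,U(\delta)^2$ on $H_0$. By \eqref{tail} its integral over $H\setminus H_0$ is $o(U(d))$. The formula for $\partial_\rho T$ follows from \eqref{under} and \eqref{gauss}.
\end{proof}

We can now compute the force on a single polygon. Put $\Phi_0(\rho,z)=F(O)/k$, so that $\nabla_xF(O)=(\partial_\rho\Phi_0,0,\nabla_z\Phi_0)$.

\begin{lemma}\label{Lone}
We have
\begin{equation}\label{rot}
\nabla_z\Phi_0-\frac z\rho\,\partial_\rho\Phi_0=-\kappa_kz+o(\kappa_k\ln k).
\end{equation}
If \eqref{H2} holds and $(\bar\rho,\bar z)$ also satisfies \eqref{one}, with $|\rho-\bar\rho|\le2$, then
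\begin{equation}\label{rad}
\partial_\rho\Phi_0(\rho,z)-\partial_\rho\Phi_0(\bar\rho,\bar z)=-\kappa_kd_k(\rho-\bar\rho)+o(\kappa_k\ln k).
\end{equation}
\end{lemma}

\begin{proof}
Let $K(y)=K(x)+\mathsf A(y-x)$, with $\mathsf A$ skew-symmetric. Since $\chi$ is radial, integration by parts and the constraint in \eqref{proj} give
\[
\int(\lambda_x\cdot Z_x)\,\mathsf A(y-x)\cdot\nabla u=-\lambda_x\cdot\mathsf A\int uZ_x=0 .
\]
By \eqref{grad}, therefore, $\int(\lambda_x\cdot Z_x)K\cdot\nabla u=-K(x)\cdot\nabla_xF(O)$. Multiply \eqref{proj} by $K\cdot\nabla u$ and integrate over $\Sigma$. The normal derivative of $u$ vanishes on $\partial\Sigma$ by symmetry. We obtain the exact identity
\begin{equation}\label{poh}
K(x)\cdot\nabla_xF(O)=\frac12\int_\Sigma(K\cdot\nabla V)u^2-\int_{\partial\Sigma}\en(u)\,K\cdot\nu ,
\end{equation}
where $\nu=(-\sin\frac\pi k,\pm\cos\frac\pi k,0)$. If $K(0)=0$, the volume term is absent and $V$ need not be differentiable. Indeed, in that case the formula $\int_\Sigma VK\cdot\nabla(u^2)=\int_{\partial\Sigma}Vu^2K\cdot\nu$ extends from smooth radial $V$ to bounded radial $V$ by dominated convergence.

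Take $K=y_1e_\alpha-y_\alpha e_1$ with $\alpha\ge3$. By Lemma \ref{Lwall},
\[
\rho\,\partial_{z_\alpha}\Phi_0-z_\alpha\partial_\rho\Phi_0=-\frac d\rho\int_Hy_\alpha\,\en(u)=-\frac d\rho\,BU(d)\big(z_\alpha+o(\ln k)\big).
\]
This is \eqref{rot}.

Now assume \eqref{H2}. Taylor's formula on $[r,2r]$ gives $\widetilde V'=O(r^{-m-1})$. After a change on a bounded set, $\widetilde V$ satisfies our standing assumptions and those of Lemma \ref{Lder}, and $|V-\widetilde V|\le C(1+|y|)^{-m-2}$. The difference of the solutions of \eqref{proj} for $V$ and for $\widetilde V$ solves \eqref{lin} with $h=O(\rho^{-m-2})$ and $\beta_\xi=0$. By Lemma \ref{Llin} and \eqref{grad}, replacing $V$ by $\widetilde V$ changes $\nabla_xF(O)$ by $O(\kappa_k)$. In proving \eqref{rad} we may thus assume $V=\widetilde V$.

Taking $K=e_1$ in \eqref{poh}, we get
\[
\partial_\rho\Phi_0=J+2T\sin\frac\pi k,\qquad J=\frac12\int_\Sigma u^2\,\partial_1V .
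\]
Since $V$ is radial, $|\partial_1\partial_\alpha V|\le C|y_\alpha|(1+|y|)^{-m-3}$ for $\alpha\ge3$. So \eqref{under}, \eqref{peetre} and Lemma \ref{Lder} give
\[
|\partial_\rho J|\le C\rho^{-m-2},\qquad|\nabla_zJ|\le C(\rho^{-m-3}\ln k+\rho^{-2m-2}).
\]
With the estimates for $T$ in Lemma \ref{Lder} and $2\sin(\pi/k)=d/\rho$, this yields
\[
\partial_\rho^2\Phi_0=-(1+o(1))\kappa_kd_k,\qquad\nabla_z\partial_\rho\Phi_0=o(\kappa_k).
\]
Integrating along the segment from $(\bar\rho,\bar z)$ to $(\rho,z)$ gives \eqref{rad}.
\end{proof}

\section{Proof of Propositions \ref{Pen} and \ref{Pfor}}\label{S4}

\begin{proof}[Proof of Proposition \ref{Pen}]
Write $O=O(x)$, $f=u_X+W_O$ and $\eta_1=|x|^{-m}+e^{-(\frac12+\tau)g}$. By symmetry and \eqref{decay}, Lemma \ref{Lnl} applies with $f_0=u_X$.

The upper bounds for $Q$ and $\int u_X^pU_x$ follow from \eqref{decay} and Lemma \ref{Lel}. For the lower bound, integrate over the unit ball around a point of $Y\setminus\{x\}$ nearest to $x$.

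\smallskip
\emph{The energy of $f$.} By the equation for $U$,
\begin{align*}
I(f)-I(u_X)={}&\sum_{\xi\in O}\int U_\xi^pu_X+\frac12\sum_{\xi,\xi'\in O}\int U_\xi^pU_{\xi'}\\
&+\frac12\int(V-1)(f^2-u_X^2)-\frac1{p+1}\int\big(f^{p+1}-u_X^{p+1}\big).
\end{align*}
We expand the last two integrals by Lemma \ref{Lnl}, using \eqref{peetre} and $\int(1+\delta_O)^me^{-\tau\delta_O}\le Ck$. The terms $\int U_\xi^pu_X$ cancel, and by symmetry
\begin{equation}\label{If}
\frac{I(f)-F(X)}k=A_0+\frac12\int(V-1)U_x^2-Q+O\big(\eta_1^2+e^{-(1+\tau)g}\big).
\end{equation}
Splitting the integral at $|y-x|=|x|^{1/2}$ and using \eqref{H1}, we find
\[
\frac12\int(V-1)U_x^2=A|x|^{-m}+o\big(|x|^{-m}/\ln|x|\big).
\]

\smallskip
\emph{Comparison of $f$ with $u_Y$.} Put $\lambda_\xi(X)=0$ for $\xi\in O$. The difference $\psi=u_Y-f$ solves \eqref{lin} for the set $Y$, with multipliers $\lambda_\xi(Y)-\lambda_\xi(X)$ and
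\begin{gather*}
h=f^p-u_X^p-\sum_{\xi\in O}U_\xi^p+(1-V)W_O,\\
\beta_\xi=-\int W_OZ_\xi\quad(\xi\in X),\qquad\beta_\xi=-\int(f-U_\xi)Z_\xi\quad(\xi\in O).
\end{gather*}
By Lemmas \ref{Lel} and \ref{Lnl}, and since $\delta_O\ge g$ on $X$, we have $|h|\le C\eta_1e^{-\tau\delta_O}$ and $|\beta_\xi|\le C\eta_1e^{-\tau\delta_O(\xi)}$. Lemma \ref{Llin} with $w=e^{-\tau\delta_O}$ gives
\[
\|\psi\|_{H^1}^2\le Ck\eta_1^2,\qquad|\lambda_\xi(Y)|\le C\eta_1\quad(\xi\in O).
\]
Since $f$ and $u_Y$ are uniformly bounded, Taylor's formula gives
\[
I(f)=F(Y)-\sum_{\xi\in Y}\lambda_\xi(Y)\cdot\beta_\xi+O(\|\psi\|_{H^1}^2).
\]
The points of $O$ contribute $O(k\eta_1^2)$ to the sum. For $\xi\in X$ we have $u_X\ge c$ on the unit ball around $\xi$, so $|\beta_\xi|\le C\int_{|y-\xi|<1}u_X^pW_O$. Also $\lambda_\xi(Y)=o(1)$ by \eqref{small}. Hence the points of $X$ contribute $o(1)\int u_X^pW_O=o(kQ)$. Therefore
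\[
F(Y)=I(f)+o(kQ)+O(k\eta_1^2).
\]
Finally $\eta_1^2+e^{-(1+\tau)g}\le2|x|^{-2m}+o(Q)$, because $Q\ge cU(g)$. The expansion now follows from \eqref{If}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pfor}]
Let $x\in O_i$ and $j\ne i$. By \eqref{dist}, exactly $1+|s_i-s_j|$ points of $O_j$ are at distance $g_{ij}$ from $x$. The others are at distance at least $g_{ij}+c\ln k$, and by Lemma \ref{Lel} they contribute $o(U(g_*))$ to $W_{O_j}(x)$. Let $\mathcal N(x)$ be the set of these nearest points, for all $j\ne i$. We claim that
\begin{equation}\label{clus}
\nabla_xF(X)=\nabla_xF(O_i)+B\sum_{\xi\in\mathcal N(x)}U(x-\xi)\frac{x-\xi}{|x-\xi|}+o(U(g_*)).
\end{equation}

Put $u_j=u_{O_j}$, $f=\sum_ju_j$ and $v_i=f-u_i$. After a rotation, Lemma \ref{Lpt} applies to each $u_j$. Since $g_*\le C\ln k$, we can choose $\theta$ so that $k^{-m}e^{-\theta g_*}=o(U(g_*))$. With \eqref{U1} we then obtain, for every $i$ and every $x\in O_i$,
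\begin{gather}
v_i(x+y)\le CU(g_*)(1+|y|)^Ne^{|y|}\qquad\text{for all }y,\label{v1}\\
v_i(x+y)=\sum_{\xi\in\mathcal N(x)}U(x-\xi)\,e^{-y\cdot\frac{x-\xi}{|x-\xi|}}+o(U(g_*))\qquad\text{locally uniformly in }y.\label{v2}
\end{gather}

The difference $\psi=u_X-f$ solves \eqref{lin} with $h=f^p-\sum_ju_j^p$. For $x\in O_i$, its multiplier is $\tilde\lambda_x=\lambda_x(X)-\lambda_x(O_i)$, and $\beta_x=-\int v_iZ_x=O(U(g_*))$. Given $y$, let $x\in O_i$ be a point of $X$ nearest to $y$. Since $f^{p-1}\le Ce^{-4\tau\delta_X}$, \eqref{v1} gives
\[
0\le h\le pf^{p-1}v_i\le CU(g_*)\,e^{(1-\tau)\delta_X}\qquad\text{at }y .
\]
We apply Lemma \ref{Llin} with the growing weight $w=e^{(1-\tau)\delta_X}$ and get
\begin{equation}\label{psi}
|\psi|\le CU(g_*)\,e^{(1-\tau)\delta_X},\qquad|\tilde\lambda_x|\le CU(g_*).
\end{equation}

It suffices to prove \eqref{clus} along a subsequence of any given subsequence. By \eqref{v2} we may assume that
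\[
\frac{v_i(x+\cdot)}{U(g_*)}\to v_\infty=\sum_qa_qe^{-y\cdot\nu_q},
\]
where $a_q$ and $\nu_q$ are the limits of $U(x-\xi)/U(g_*)$ and $(x-\xi)/|x-\xi|$ for the at most $2\ell$ points $\xi\in\mathcal N(x)$. By \eqref{psi} we may also assume that $\psi(x+\cdot)/U(g_*)\to\psi_\infty$ in $C^1_{loc}$ and $\tilde\lambda_x/U(g_*)\to\lambda$. Then
\[
L_0\psi_\infty=pU^{p-1}v_\infty+\lambda\cdot Z,\qquad|\psi_\infty|\le Ce^{(1-\tau)|y|}.
\]
The growth bound allows us to test with $\nabla U$. By \eqref{Z},
\[
\lambda=\int v_\infty\nabla(U^p)=-\int U^p\nabla v_\infty=B\sum_qa_q\nu_q .
\]
On the other hand, \eqref{grad} gives
\[
\nabla_xF(X)-\nabla_xF(O_i)=-\int(\tilde\lambda_x\cdot Z_x)\nabla u_X+\int(\psi+v_i)\,\nabla\big(\lambda_x(O_i)\cdot Z_x\big).
\]
The first term is $\tilde\lambda_x+o(U(g_*))$. The second is $o(U(g_*))$, because $\lambda_x(O_i)\to0$. This proves \eqref{clus}.

Let $e=(x_1,x_2,0,\dots,0)/\rho_i$, and let $\Pi$ be the projection onto the coordinates $y_3,\dots,y_{n+2}$. By symmetry and the chain rule,
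\[
\frac{\rho_i}{r_i}\partial_{r_i}\Phi=e\cdot\nabla_xF(X),\qquad\nabla_{z_i}\Phi=\Pi\nabla_xF(X)-\frac{z_i}{\rho_i}\,e\cdot\nabla_xF(X).
\]
For $\xi\in\mathcal N(x)\cap O_j$ we have $\Pi(x-\xi)=z_i-z_j$ and
\[
e\cdot(x-\xi)=\rho_i-\rho_j\cos\frac{(s_i-s_j)\pi}k=O(1).
\]
Since $|x-\xi|\to\infty$, the $e$-component of the sum in \eqref{clus} is $o(U(g_*))$. Now \eqref{Fz} follows from \eqref{clus} and \eqref{rot}. Likewise \eqref{Fr} follows from \eqref{clus}, \eqref{rad} and $\rho_i=r_i+o(1)$.
\end{proof}

\end{document}
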